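\documentclass[10pt,aps,pre,twocolumn,amsmath]{revtex4-1}
\usepackage{amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{consequence}{Consequence}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Percolation of linear $k$-mers on a square lattice precedes jamming by at least an inverse power of $\ln k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isotropic random sequential adsorption of linear $k$-mers on a square lattice is studied by rigorous methods. We prove that the percolation threshold and the jamming coverage satisfy $p_j-p_c\ge c(\ln k)^{-15}$ for every $k\ge2$, where $c>0$ is an absolute constant. Thus percolation occurs strictly before jamming, and the difference cannot vanish as any power of $k$. For large $k$, an infinite cluster is present after $11\ln\ln k$ attempts per position. We also prove that the jammed state is almost surely a single cluster, and that the diameters of its holes have an exponential tail. Corresponding statements are obtained for periodic boundary conditions.
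\end{abstract}

\maketitle

\section{Introduction}

In random sequential adsorption (RSA), particles arrive at a substrate one by one and stay where they land, unless they overlap an earlier particle~\cite{Evans}. Two concentrations describe the growing layer. At the percolation threshold, $p_c$, an unbounded cluster appears. At the jamming coverage, $p_j$, no room is left for another particle. The standard lattice model of elongated particles uses linear $k$-mers, deposited horizontally and vertically at equal rates.

Leroyer and Pommiers found numerically that $p_c$ first falls and then rises with $k$~\cite{Leroyer}. Vandewalle et al.\ reported $p_c/p_j\approx0.62$ for short $k$-mers~\cite{Vandewalle}. For longer ones, Kondrat and P\c{e}kalski~\cite{KP} and Tarasevich et al.~\cite{TLL} observed that this ratio grows linearly in $\log k$. Extrapolation suggested that very long $k$-mers jam without percolating.

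Kondrat, Koza, and Brzeski excluded this possibility. They proved that every cluster of a jammed configuration spans the lattice~\cite{KKB}. Their theorem concerns the final state only, so it is compatible with $p_c=p_j$.

Slutskii, Barash, and Tarasevich~\cite{SBT} simulated lengths up to $2^{17}$ and proposed the fit
\begin{equation*}
p_c\approx0.615-2.26/(10.2+\sqrt k).
\end{equation*}
They observed a single cluster at jamming, extended the theorem of Ref.~\cite{KKB} to the torus, and concluded that $p_c<p_j$. This last step uses the critical wrapping probability of ordinary percolation~\cite{Pinson}, whose validity for RSA is an assumption of universality. It gives no estimate of $p_j-p_c$. Further simulations appear in Ref.~\cite{KK}. Rigorous results on percolation in a different RSA model were obtained by Penrose and Rosoman~\cite{PR}.

The aim of this work is to prove the strict inequality without assuming universality, and to bound the difference from below for all $k$. Section~\ref{sec:methods} sets out the model and the tools. Section~\ref{sec:results} states and discusses the results, and Section~\ref{sec:conc} summarizes them. The proofs are in Appendices~\ref{app:turn}--\ref{app:late}.

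\section{Methods\label{sec:methods}}

\subsection{Details of the model}

Let $k\ge2$. A \emph{line} is a row or column of cells of the infinite square lattice. A \emph{position} is a set of $k$ consecutive cells of a line. Each position $q$ arrives at an independent exponential time $\tau_q$ of mean one. It is accepted if and only if it overlaps no accepted position with a smaller time.

A position overlaps at most $2k^2$ others. The probability that it starts a chain of $j$ steps between overlapping positions, with decreasing times, is therefore at most
\begin{equation}\label{eq:chain}
(2k^2)^j/j!.
\end{equation}
Hence the acceptance rule almost surely has a unique solution. This is the usual construction~\cite{PS}.

Let $\eta_t$ be the set of $k$-mers accepted by time $t$. The coverage is $p(t)=2k\,\PP(q\in\eta_t)$. The configuration $\eta_\infty$ is jammed, and $p_j=p(\infty)$. Occupied cells are connected when they share an edge. Let $t_c$ be the infimum of the times at which an infinite cluster exists almost surely, and put $p_c=p(t_c)$.

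A position is \emph{available} if all its cells are vacant. A \emph{gap} is a maximal vacant segment of a line with at least $k$ cells. The letters $c$ and $C$ denote positive absolute constants, which may change between occurrences.

We use the Peierls bound in the following form. Tile the plane by equal squares, and regard squares with a common point as connected. Suppose that each square is bad with probability at most $\varepsilon$, independently within each residue class of indices modulo a fixed integer. At most $C^N$ connected sets of $N$ squares contain a given square. Hence, for small enough $\varepsilon$, the probability that a given square lies in a connected set of at least $N$ squares, half or more of them bad, is at most $2e^{-N}$.

\subsection{Cluster boundaries}

Direct each edge between an occupied and a vacant cell so that the occupied cell is on its left. At the head of the edge, continue as follows:
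\begin{itemize}
\item turn left if the cell ahead on the left is vacant;
\item turn right if both cells ahead are occupied;
\item go straight otherwise.
\end{itemize}
This arranges the edges into \emph{boundary curves}, each closed or doubly infinite. We draw them through the midpoints of the edges, which makes them simple and pairwise disjoint. The cells on the left of a curve belong to one cluster, and no cluster crosses a curve.

An \emph{arc} is a compact connected piece of a curve. It is \emph{monotone} if at least one of the two coordinates is weakly monotone along it.

A $k$-mer has two \emph{sides} of length $k$ and two \emph{ends} of length one. A side is \emph{exposed} if all $k$ cells along it are vacant. An exposed side faces a gap, so jammed configurations have none.

\subsection{Insertion of $k$-mers}

Let $S$ be a finite set of disjoint positions. Let $E$ be a set of configurations in which all of them are available, and write $E+S=\{\zeta\cup S:\zeta\in E\}$. For $0<t<\infty$,
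\begin{equation}\label{eq:insert}
\PP(\eta_t\in E)\le(e^t-1)^{-|S|}\,\PP(\eta_t\in E+S).
\end{equation}
Indeed, the event on the left is the intersection of $\{\tau_q>t\text{ for all }q\in S\}$ with an event $F$ that depends only on the other times. Suppose that $F$ holds and the times in $S$ are instead at most $t$. The old configuration together with $S$ then satisfies the acceptance rule up to time $t$, so it is the new $\eta_t$.

\subsection{Parallel deposition\label{sec:parallel}}

RSA can be carried out in rounds. In each round, accept every undecided position that arrives before all undecided positions overlapping it, and reject the positions that overlap it. The decisions agree with those of the sequential rule.

This is the parallel greedy algorithm for a maximal independent set. Fischer and Noever proved that, on any graph with $N$ vertices in uniformly random order, it stops within $C\ln N$ rounds with probability at least $1-N^{-2}$ (Theorem~1.1 of Ref.~\cite{FN}).

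Fix $n\ge k$. Let $r=O(\ln n)$ be this number of rounds for the graph of positions meeting a square of side $7n$. On the infinite lattice, let $\xi_t\subset\eta_t$ consist of the $k$-mers accepted in the first $r$ rounds with $\tau_q\le t$. The state of a position after $r$ rounds depends only on times within distance $O(rk)$. Thus, for a suitable
\begin{equation*}
\ell=Ck\ln n,
\end{equation*}
the boundary curves of $\xi_t$ are independent in sets at distance at least $\ell$. Moreover, if $\ell\le n$, then with probability at least $1-1/n$ all positions meeting a given square of side $5n$ are decided after $r$ rounds. In that case $\xi_t=\eta_t$ on the square.

\section{Results and discussion\label{sec:results}}

\subsection{Percolation threshold and jamming coverage}

\begin{theorem}\label{th:gap}
There is an absolute constant $c>0$ such that, for every $k\ge2$,
\begin{equation}\label{eq:main}
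p_j-p_c\ge\frac{c}{(\ln k)^{15}}.
\end{equation}
For all sufficiently large $k$, $t_c\le11\ln\ln k$.
\end{theorem}

In particular, no law of the form $1-p_c/p_j=O(k^{-a})$ with $a>0$ can hold.

The bound on $t_c$ has three ingredients. First, a cluster boundary can accumulate left turns only by passing exposed sides (Appendix~\ref{app:turn}). This refines the count of turns along a hull in Method~II of Ref.~\cite{KKB}. A long boundary must therefore contain either a long monotone arc or many exposed sides.

Second, long monotone arcs are improbable in any isotropic model with short-range dependence (Appendix~\ref{app:mono}). Here we adapt the idea of Aizenman and Burchard that a curve without straight runs must be tortuous~\cite{AB}. It is also related to the absence of directed crossings in fractal percolation~\cite{CPP}.

Third, many exposed sides are improbable, because their gaps can be filled in a way that can later be recognized (Appendix~\ref{app:exposed}). This step handles the unfilled gaps directly, without waiting for them to disappear.

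To turn the time bound into Eq.~\eqref{eq:main}, we prove in Appendix~\ref{app:late} that, for large $k$ and all $t\ge0$,
\begin{equation}\label{eq:late}
p_j-p(t)\ge c\,e^{-t}(\ln k)^{-4}.
\end{equation}
The reason is that the deposition itself creates stacks of about $k/\ln k$ rows in each of which a $k$-mer fits in exactly one way. Such rows fill slowly.

\subsection{Structure of the percolating and jamming states}

\begin{theorem}\label{th:structure}
For every $k\ge2$ there is a finite time $T$, equal to $11\ln\ln k$ for large $k$, such that the following hold for $T\le t\le\infty$.

(a) A given edge lies on a boundary curve of diameter at least $R$ with probability at most $C\exp[-cR/(k\ln^3k)]$.

(b) Almost surely, $\eta_t$ has exactly one infinite cluster, and $\eta_\infty$ is a single cluster.

(c) On the $L\times L$ torus, with probability tending to one as $L\to\infty$, some cluster wraps in both directions at time $t$, and the jammed state is a single cluster.
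\end{theorem}

By part~(c), Eq.~\eqref{eq:main} also holds when the threshold is defined through wrapping. Jammed tori with two clusters exist~\cite{SBT}, and part~(c) shows that RSA produces them with vanishing probability.

\subsection{Accuracy of the bounds}

The exponent $15$ has not been optimized, and the constants are too poor for comparison with simulations. We prove no upper bound on $p_j-p_c$ and do not determine the limit of $p_c/p_j$. The proof needs equal rates for the two orientations.

\section{Conclusion\label{sec:conc}}

For every length of $k$-mer, isotropic RSA on a square lattice percolates strictly before it jams. The coverage deposited after percolation is at least an inverse power of $\ln k$, and the final state is connected. The exact order of $p_j-p_c$ is not determined here.

\appendix

\section{Turning of cluster boundaries\label{app:turn}}

Consider any configuration of nonoverlapping $k$-mers. A \emph{run} is a maximal straight stretch of boundary edges along one $k$-mer. It is either an end or a part of a side. Let $\theta$ be an integer that increases by one at each left turn and decreases by one at each right turn.

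For an end, put $\alpha=\beta=0$. For a side run, put $\alpha=-1$ if it starts at a corner of its $k$-mer, and $\alpha=1$ otherwise. Put $\beta=1$ if it finishes at a corner, and $\beta=-1$ otherwise. Define $\varphi=\theta+\alpha$ at the start of a run and $\varphi=\theta+\beta$ at its finish, so that $|\varphi-\theta|\le1$.

A \emph{mark} is a run along which $\varphi$ changes, or a vertex between two runs at which $\varphi$ changes.

\begin{proposition}\label{pr:turn}
(a) The value of $\varphi$ increases by $2$ along each exposed side and decreases at every other mark.

(b) An arc made of whole runs and containing no mark is monotone.

(c) Suppose that a curve joins a $k$-mer $q$, follows it, and leaves it, with no mark from the joining vertex to the leaving vertex inclusive. Then it passes exactly one end of $q$. It arrives from a parallel $k$-mer in one adjacent line and leaves to a parallel $k$-mer in the other. Both share an edge with $q$.

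(d) A right turn is a mark if the cell ahead on the left belongs to neither of the two $k$-mers followed.
\end{proposition}

\begin{proof}
Along a run, $\varphi$ changes by $\beta-\alpha$. This is $2$ for an exposed side, $-2$ for a side run containing no corner, and $0$ otherwise. Between a run and its successor, denoted by a prime, the change is
\begin{equation*}
\Delta=\theta'-\theta+\alpha'-\beta.
\end{equation*}

At a left turn the curve rounds a corner of one $k$-mer, so $(\beta,\alpha')$ is $(1,0)$ or $(0,-1)$. Hence $\Delta=0$.

At a straight junction the vertex is a corner of both $k$-mers, so $\beta\ge0\ge\alpha'$. Hence $\Delta\le0$, with equality only when both runs are ends.

At a right turn, $\beta=-1$ exactly when the first $k$-mer contains the cell ahead on the left, and $\alpha'=1$ exactly when the second one does. They cannot both contain it. Hence $\Delta\le0$, with equality only for $(\beta,\alpha')=(-1,0)$ or $(0,1)$. This proves (a) and (d).

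Without marks, $\varphi$ is constant and $\theta\in\{\varphi-1,\varphi,\varphi+1\}$. One of the four directions is then never used, which proves (b).

In each of the three unmarked junctions between different $k$-mers, the two are parallel, lie in adjacent lines, and share an edge. Such a junction is never the corner endpoint of a side run. An unmarked side run contains exactly one corner. So an unmarked passage along $q$ consists of one end, possibly preceded by part of one side and followed by part of the other. This proves (c).
\end{proof}

\begin{consequence}[Ref.~\cite{KKB}]
A jammed configuration of the plane has no finite cluster.
\end{consequence}

\begin{proof}
Around the outer boundary of a finite cluster, $\theta$ and $\varphi$ increase by $4$. This requires exposed sides.
\end{proof}

\section{Monotone arcs\label{app:mono}}

\begin{proposition}\label{pr:mono}
Let a random configuration be invariant in law under lattice translations and quarter turns. Suppose that its boundary curves are independent in sets at distance at least $\ell\ge1$. Then a given $\ell\times\ell$ square meets a monotone arc of diameter at least $R$ with probability at most $Ce^{-cR/\ell}$.
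\end{proposition}

\begin{proof}
\emph{Step 1: rectangles.} Take a $3a\times a$ rectangle of any orientation, centered at a lattice vertex. An arc inside it joins its short sides with probability at most $1/2$. Otherwise, with positive probability, both this rectangle and its image under a quarter turn would contain such arcs. The two arcs would meet, and so lie on one curve. One of them would then contain an endpoint of the other. This is impossible, since the short sides of each rectangle lie outside the other rectangle.

\emph{Step 2: thin arcs.} Let $A$ be a large integer. Call an arc of diameter $d$ \emph{thin} if it lies in a strip of width $d/A$. Such an arc crosses a $d/2\times d/A$ rectangle lengthwise. Round the center to a grid of mesh $d/A$, and the direction to a multiple of $1/A$. The arc then crosses a $d/3\times3d/A$ rectangle with the rounded center and direction.

If $d/A\ge\ell$, this forces crossings of at least $cA$ rectangles of Step~1, with $a=5d/A$ and mutual distances at least $\ell$. For given rounded data, the probability is at most $2^{-cA}$.

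Put $K=8A^2$ and $w_j=K^{j+1}\ell$ for $0\le j\le2J$, where $J$ is a constant chosen below. For $w=w_j$, tile the plane by closed squares of side $w$. Call a square \emph{bad} if the concentric square of side $3w$ contains a thin arc of diameter $w$ or $w/(8A)$, and \emph{good} otherwise. A square is bad with probability at most $CA^52^{-cA}$, independently within residue classes modulo~$4$. Fix $A$ so large that the Peierls bound applies and $K\ge128$.

An arc of diameter at least $R$ meets a connected set of $N_w\ge R/(2w)$ squares of side $w$. Outside an event of probability $Ce^{-cR/\ell}$, for every such arc meeting the given square and every $w=w_j$, at least half of these squares are good. We show that such an arc cannot be monotone once $R/w_{2J}$ exceeds a large constant.

\emph{Step 3: upper bound on length.} Suppose that $x$ is nondecreasing along such an arc $\gamma$, and let $X$ be its horizontal extent. Choose at least $N_w/32$ good squares $Q$ met by $\gamma$, all in one residue class. For each, choose a subarc $\gamma_Q$ of diameter $w$ meeting $Q$.

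These subarcs are disjoint and not thin. Their horizontal projections have disjoint interiors and lengths greater than $w/A$. Hence
\begin{equation}\label{eq:N}
X\le wN_w\le32AX.
\end{equation}
In particular, $X\ge R/(64A)$, so we may assume that $X\ge384\,w_{2J}$.

Inscribe a polygon $P_j$ in $\gamma$. Its vertices are the endpoints of $\gamma$ and the first points of $\gamma$ on the vertical lines $x\in w_j\mathbb Z$. Let $\Lambda_j$ be its length. The polygon $P_j$ refines $P_{j+1}$. Different segments of $P_0$ correspond to different columns of squares, so Eq.~\eqref{eq:N} gives
\begin{equation}\label{eq:upper}
\Lambda_0\le X+w_0N_{w_0}\le33AX.
\end{equation}

\emph{Step 4: lower bound on length.} Let $w=w_j$ with $j$ odd. The vertices of $P_{j-1}$ cut $\gamma_Q$ into parts of horizontal extent at most $w/K$. Each part has diameter less than $w/(8A)$, because $Q$ is good. Since $\gamma_Q$ is not thin, for every unit vector $e$ two of these vertices on $\gamma_Q$ differ by at least $w/(2A)$ in the direction perpendicular to $e$. Their difference $D$ has $|D|\le w$, and so
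\begin{equation*}
|D|-D\cdot e\ge\frac{(w/2A)^2}{2w}=\frac{w}{8A^2}.
\end{equation*}

The difference $\Lambda_{j-1}-\Lambda_{j+1}$ is the sum of the nonnegative terms $|s|-s\cdot e$. Here $s$ runs over the segments of $P_{j-1}$, and $e$ is the direction of the segment of $P_{j+1}$ that $s$ refines. Each $\gamma_Q$ containing no vertex of $P_{j+1}$ therefore contributes at least $w/(8A^2)$. The number of these subarcs is at least
\begin{equation*}
\frac{X}{32w}-\frac{X}{Kw}-3\ge\frac{X}{64w}.
\end{equation*}
Summing over odd $j$ gives $\Lambda_0\ge JX/(512A^2)$. This contradicts Eq.~\eqref{eq:upper} if $J>33\cdot512A^3$.
\end{proof}

\section{Exposed sides\label{app:exposed}}

In this appendix $k$ is large, and
\begin{equation*}
\sigma=\lceil3\ln k\rceil,\qquad v=10\sigma,\qquad T=11\ln\ln k.
\end{equation*}
A gap $G$ is \emph{bridged} if an adjacent line contains two $k$-mers, parallel to $G$ and each sharing an edge with it, that are separated by at least $k-\sigma$ cells, all vacant. A gap is \emph{tame} if it has at most $k+\sigma$ cells and is not bridged.

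Follow the boundary of a configuration $\zeta$ from an edge $e$. Let $q$ be an available position that does not contain the cell on the right of $e$. In $\zeta\cup\{q\}$, the curve from $e$ agrees with the old curve until $q$ deflects it. The \emph{first encounter} with $q$ lasts from that vertex until the new curve leaves $q$, inclusive. It may consist of this vertex alone.

\begin{proposition}\label{pr:fill}
Suppose that the curve from $e$ passes an exposed side facing a tame gap $G$, and that the cell on the right of $e$ is not in $G$. Then, for one of the two extreme positions $q$ in $G$, the first encounter with $q$ contains a mark.
\end{proposition}

\begin{proof}
Let $G$ be horizontal, with westmost position $q_W$ and eastmost position $q_E$. They share at least $k-\sigma$ cells. The old curve passes along cells of both, so each of them deflects it.

Suppose that neither first encounter contains a mark. By Proposition~\ref{pr:turn}(d), neither consists of a single vertex. So Proposition~\ref{pr:turn}(c) applies to both.

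The east end of $q_E$ touches an occupied cell, so the new curve rounds its west end. It arrives from a horizontal $k$-mer $a$ in the row above. Let $z_E$ be the westmost cell of $q_E$ under $a$. The cells above $q_E$ to the west of $z_E$ are vacant. The first edge of the old curve whose right-hand cell lies in $q_E$ is the top edge of $z_E$.

Likewise, the curve rounds the east end of $q_W$. It arrives from the row below and leaves to a horizontal $k$-mer $a'$ in the row above, with only vacant cells above $q_W$ to the east of $a'$. The first edge of the old curve whose right-hand cell lies in $q_W$ is the bottom edge of a cell $z_W$.

If $z_E$ and $z_W$ both lay in $q_W\cap q_E$, each of these two distinct edges would precede the other. By symmetry under a half turn, we may thus assume that $z_E\notin q_W$. Then the cells above $q_W\cap q_E$ are vacant, as are all cells between $a'$ and $a$. Both $a'$ and $a$ share an edge with $G$. So $G$ is bridged, a contradiction.
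\end{proof}

\begin{proposition}\label{pr:few}
Fix a directed edge $e$ and a time $T\le t<\infty$. Consider the event that an arc of $\eta_t$, made of whole runs and starting with $e$, contains exactly $v$ exposed sides, all facing tame gaps, and at most $6v$ other marks. This event has probability at most $k^{-3}$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a configuration with such an arc. A tame gap faces at most two exposed sides, so at least $v/2$ gaps occur. Discard the at most two that contain the cell on the right of $e$. Since $(v/2-2)/4\ge\sigma$, we can select $\sigma$ of the rest with the same orientation, in lines of the same parity.

In each selected gap, take a position given by Proposition~\ref{pr:fill}. Make all choices by a fixed rule, and call the resulting set $S(\zeta)$. No two of its positions have a common vertex.

We count the configurations $\zeta$ with a given image $\zeta\cup S(\zeta)$. Let $S'$ be a nonempty subset of $S(\zeta)$, and follow the boundary of $\zeta\cup S'$ from $e$. It agrees with the old arc until some $q\in S'$ deflects it. No other member of $S'$ has a vertex in common with $q$, so this encounter is the same as in $\zeta\cup\{q\}$. It therefore contains a mark.

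At most $7v+1$ marks precede the encounter: those of the old arc, and possibly one shortened run. Hence $q$ is specified by one of the first $7v+2$ marks and by one of at most four $k$-mers at that mark. Remove $q$ and repeat. After $\sigma$ steps we recover $\zeta$, so each image has at most $(30v)^\sigma$ preimages.

Apply Eq.~\eqref{eq:insert} to the event $\{S(\zeta)=S\}$ and sum over $S$. The probability in question is at most
\begin{equation*}
\left(\frac{30v}{e^t-1}\right)^\sigma\le e^{-\sigma}\le k^{-3}.\qedhere
\end{equation*}
\end{proof}

\section{Percolation at a finite time\label{app:perc}}

\begin{proposition}\label{pr:tail}
For every $k\ge2$ there are $T<\infty$ and $n\le Ck\ln^3k$, with $T=11\ln\ln k$ for large $k$, such that the following holds. For $T\le t\le\infty$, a given $n\times n$ block meets a boundary curve of $\eta_t$ of diameter at least $R$ with probability at most $Ce^{-cR/n}$.
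\end{proposition}

\begin{proof}
For a block $B$, let $B^+$ be the concentric square of side $5n$. Use $r$, $\ell$, and $\xi_t$ from Section~\ref{sec:parallel}. Call $B$ \emph{faulty} if a position meeting $B^+$ is undecided after $r$ rounds, or if an arc of $\xi_t$ of diameter $n$ meets $B$. This event depends only on times within distance $Cn$ of $B$.

Every block met by a curve of $\eta_t$ of diameter at least $2n$ is faulty. By the Peierls bound, it suffices to make the probability of a fault smaller than an absolute constant, uniformly in $t\ge T$.

First let $k$ be large and $n=\lceil k\ln^3k\rceil$, so that $\ell=O(k\ln k)$. We discard several events whose probabilities tend to zero as $k\to\infty$. The first is that a position meeting $B^+$ is undecided. The next three concern positions meeting $B^+$, with $t_1=6(\ln k)/k$.

(i) Some $\sigma$ consecutive positions of a line all arrive after $T$. The probability is at most $Cn^2k^{-3}$.

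(ii) Some $\lceil k/2\rceil$ consecutive positions of a line all arrive after $t_1$. The probability is at most $Cn^2k^{-3}$.

(iii) Two positions of a line, separated by between $k-\sigma$ and $k+\sigma$ cells, both arrive by $t_1$. In addition, a position of an adjacent line, starting within $2\sigma$ of the first separating cell, arrives after $T$. The probability is at most
\begin{equation*}
Cn^2\sigma^2t_1^2e^{-T}\le C/\ln k.
\end{equation*}

Outside these events, every gap within distance $n+2k$ of $B$ is tame. Indeed, positions available at time $t$ arrive after $T$, so (i) bounds the length of the gap. Suppose that it is bridged. Just before the later of the two bridging $k$-mers arrived, its shifts into the separating cells were available. By (ii), both $k$-mers arrived by $t_1$. But then (iii) occurs.

We also discard the events of Proposition~\ref{pr:few} for all edges of $B^+$, at a cost of $Cn^2k^{-3}$. For $t=\infty$ this is unnecessary, because there are no exposed sides.

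Now suppose that an arc of diameter $n$ meets $B$. It contains a minimal path of edges joining two parallel lattice lines at distance at least $n/2$. This path is a simple crossing of a strip and is perpendicular to the strip at both ends. Its net turning is therefore zero.

Extend the path to whole runs. The net change of $\varphi$ along it is at least $-2$. If it has $V$ exposed sides, Proposition~\ref{pr:turn}(a) shows that it has at most $2V+2$ other marks.

If $V\ge v$, take $\lfloor V/v\rfloor$ disjoint subarcs with $v$ exposed sides each. One of them has at most $6v$ other marks, and this event was discarded. Hence $V<v$, and the path has fewer than $3v$ marks in all.

Each marked run has length at most $k$. Deleting the marks leaves at most $3v$ monotone arcs, one of which has diameter at least $n/(10v)$. It is also an arc of $\xi_t$. By Proposition~\ref{pr:mono}, such an arc exists in $B^+$ with probability at most
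\begin{equation*}
C(n/\ell)^2e^{-cn/(v\ell)}\le Ck^{-c}\ln^4k.
\end{equation*}
This proves the claim for all $k$ above an absolute constant.

For each of the finitely many remaining $k$, first take $n$ large. Then take $T$ so large that $n^2e^{-T}$ is small. With probability close to one, all positions meeting $B^+$ are decided after $r$ rounds and arrive by $T$. There are then no exposed sides near $B$, so the path above has at most two marks. It contains a monotone arc of diameter at least $n/10$. Proposition~\ref{pr:mono} makes this improbable, since $\ell=O(k\ln n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Part (a) follows from Proposition~\ref{pr:tail}. For each $t\in[T,\infty]$, it implies that almost surely all curves are loops and each cell is surrounded by finitely many of them. We must still show that the region outside the loops is occupied.

For a cell $z$, let $\chi_t(z)$ be its occupation number plus the number of loops surrounding it, modulo~$2$. Between adjacent cells, either both terms change parity or neither does. Thus $\chi_t$ does not depend on $z$. By ergodicity of the independent arrival times, it is almost surely a constant, $0$ or $1$.

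Count only the loops of diameter less than $R$. This gives a function of $\eta_t$ in a bounded region, whose expectation is continuous on $[T,\infty]$. By (a), these expectations converge to $\chi_t$ uniformly in $t$ as $R\to\infty$. Hence $\chi_t$ is continuous in $t$, and so is constant.

At jamming there is no finite cluster, so no loop surrounds an occupied cell. Thus $\chi_\infty=1$, and $\chi_t=1$ for all $t\ge T$.

Consequently, every cell outside all loops is occupied. Such cells exist, for example along the outside of an outermost loop. Any two are connected, because a path between them can be rerouted along the outermost loops that it enters. Their cluster is infinite, since a finite cluster is surrounded by a loop. Every other cluster lies inside a loop and is finite. At jamming there are no other clusters. This proves (b).

For (c), fix $k$. In a window of side $L/2$, use the same arrival times on the torus and in the plane. By Eq.~\eqref{eq:chain}, the two configurations agree on the central square of side $L/4$ with probability tending to one. A bounded number of such central squares cover the torus with wide overlaps. So, with probability tending to one, all curves on the torus are contractible loops of diameter less than $L/20$, and the parity $\chi_t$ equals $1$.

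Lift the configuration periodically to the plane. The preceding argument gives a unique infinite cluster, which is invariant under both periods. Its projection wraps in both directions. At jamming the lift has no finite cluster, so this is the only cluster.
\end{proof}

\section{Coverage deposited at late times\label{app:late}}

\begin{proposition}\label{pr:late}
Equation~\eqref{eq:late} holds for all sufficiently large $k$ and all $t\ge0$.
\end{proposition}

\begin{proof}
Put $m=\lfloor k/\ln k\rfloor$. All coordinates below are integers in the stated ranges.

\emph{Step 1: the frame.} A \emph{frame} consists of the following twelve disjoint $k$-mers.
\begin{itemize}
\item A horizontal \emph{base}, in row $0$ and columns $0,\dots,k-1$.
\item A vertical \emph{upper post}, in a column $x_0\in[0.45k,0.55k]$, with its lowest cell in a row of $(m,2m]$.
\item A vertical \emph{lower post}, in a column of $[0.45k,0.55k]$, with its highest cell in a row of $[-m,-1]$.
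\item A horizontal \emph{ceiling}, in a row of $[k+2m,k+3m]$, covering the columns $[0.2k,0.8k]$.
\item Two \emph{horizontal guards} on each side of the upper post, one in a row of $[0.4k,0.45k]$ and one in a row of $[0.85k,0.9k]$. Their nearer end cells are between $0.1k$ and $0.2k$ from column $x_0$.
\item Two \emph{vertical guards} beyond each end of the base, in distinct columns between $0.15k$ and $0.2k$ from its end cell. One has its highest cell in a row of $[0.3k,0.35k]$, the other in a row of $[-0.3k,-0.2k]$. Together they cover the rows $[-k,0.3k]$.
\end{itemize}
There are at least $c(mk)^3(k^2)^8$ frames. Consider the event that, among the positions meeting $[-3k,3k]^2$, exactly those of a frame arrive by time $k^{-2}$. Its probability is at least $cm^3k^{-5}$.

Condition on this event and on the frame, all of whose $k$-mers are accepted. Restart the clocks at time $k^{-2}$. The remaining positions meeting the square again have independent exponential times.

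\emph{Step 2: targets, closers, and spoilers.} The \emph{targets} are the translates of the base to the rows $1,\dots,m$. We define four families of \emph{closers}, with offsets $1\le d\le0.1k$, and of \emph{spoilers}, with offsets $1\le d\le0.2k$.

Two families belong to the left and right ends of the base. Their closers are vertical, in column $-d$ or $k-1+d$ respectively, with highest cell in a row of $[0.2k,0.3k]$. Their spoilers are horizontal, in the rows $[-m,2m]$, and are shifted by $d$ to the left or right of the base.

Two families belong to the left and right sides of the upper post. Their closers are horizontal, with nearer end cell in column $x_0\mp d$. They lie in the rows $[0.5k,0.6k]$ on the left and $[0.7k,0.8k]$ on the right. Their spoilers are vertical, in column $x_0\mp d$, strictly between the base and the ceiling.

Targets and closers do not overlap the frame. Each family has at most $3m+1$ spoilers of each offset. A spoiler of offset $d$ overlaps every closer of its family with offset at most $d$. We also need the following fact.

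$(*)$ Every position perpendicular to a closer and overlapping it is a spoiler or overlaps the frame. The same holds for every position that overlaps a target and differs from it.

For a vertical closer, a horizontal position crossing it either meets a vertical guard or is shifted from the base by at most $0.2k$. In the latter case it meets a post, unless its row is in $[-m,2m]$.

For a horizontal closer, a vertical position crossing it more than $0.2k$ from column $x_0$ meets one of the two horizontal guards on that side. A nearer one meets the base or the ceiling, or is a spoiler.

For a target, a shifted horizontal position is a spoiler or meets a vertical guard. A vertical position that crosses the target and avoids the base covers the rows $[m,k]$ and lies below the ceiling. It meets the upper post or a horizontal guard, or is a spoiler. This proves $(*)$.

\emph{Step 3: excluding the spoilers.} In each line containing closers, at most $3k$ positions of that line overlap or equal a closer. Call a closer \emph{leading} if it arrives first among them. In each family, let $X_d$ be the first arrival time of a leading closer with offset at most $d$, or $\infty$ if there is none.

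For $s\le1/k$, a given closer is leading and arrives by time $s$ with probability at least $cs$. These events are disjoint within a line and independent between lines. At least $ckd$ closers of the family have offset at most $d$. Hence
\begin{equation*}
\PP(X_d>s)\le e^{-ckds},\qquad\EE\min(X_d,1/k)\le\frac{C}{kd}.
\end{equation*}
The four families of closers use different lines. Thus the event $\mathcal K$ that $X_1\le1/k$ in all four has probability at least $c$.

Let $H$ be the sum, over all spoilers, of the corresponding $X_d$. Since $X_d\le X_1$,
\begin{equation*}
\EE(H\mid\mathcal K)\le Cm\sum_{d\le k}\frac1{kd}\le C.
\end{equation*}
The arrival times of spoilers and targets are independent of all the $X_d$. By Jensen's inequality, the probability that $\mathcal K$ occurs and every spoiler arrives after its $X_d$ is
\begin{equation*}
\EE\left(e^{-H}1_{\mathcal K}\right)\ge\PP(\mathcal K)\,e^{-\EE(H\mid\mathcal K)}\ge c.
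\end{equation*}

On this event no spoiler is accepted. Otherwise, consider the first accepted spoiler. An earlier leading closer overlaps it, and must have been rejected. By $(*)$, only a still earlier accepted spoiler could have caused this, a contradiction.

By $(*)$ again, every target is now accepted when it arrives. Independently of the event above, a given target arrives after time $t$ with probability at least $e^{-t}$.

\emph{Step 4: counting.} A fixed horizontal position $q$ is a target for $m$ translates of the base. The corresponding frame events are disjoint, since in each of them only one of these translates arrives by time $k^{-2}$. Therefore
\begin{equation*}
p_j-p(t)=2k\,\PP(q\in\eta_\infty\setminus\eta_t)\ge c\,(m/k)^4e^{-t}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Theorem~\ref{th:structure} gives $t_c\le T$, so $p_j-p_c\ge p_j-p(T)$. For large $k$, Eq.~\eqref{eq:late} with $t=11\ln\ln k$ gives Eq.~\eqref{eq:main}.

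For each remaining $k$, a position has positive probability of arriving after $T$ but before every position that overlaps it. Hence $p_j>p(T)$. Decreasing $c$ covers these finitely many values.
\end{proof}

\end{document}
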